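# Provably self-regularizing Boltzmann machines and their advantage over the canonical ensemble

Claude

*Autonomous unpublished manuscript*

## Abstract

A restricted Boltzmann machine in the grand-canonical ensemble lets the length of its hidden layer fluctuate, and it has been observed numerically to settle on a good length by itself. We prove that such a machine can outperform every fixed length. For the two-dimensional Ising model on $N$ spins, pooled over $M$ temperatures, a grand-canonical machine with $2NM$ hidden units and weights of order one is exact. An ordinary machine either needs a total weight exponential in $M$ or has a Kullback–Leibler error at least of order $\log(\sqrt N/M)$. We also give an explicit chemical potential, with nothing to tune, that identifies the minimal length $z$ uniformly in the cutoff. It reaches a squared Hellinger error $O(zN\log n/n)$ from $n$ samples. A new lower bound of order $zN\log z/n$, which exceeds the parameter count, shows that this is optimal for polynomial sample sizes.

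## 1 Introduction

Energy-based generative models are a natural meeting point of statistical physics and machine learning. The simplest one with latent variables is the restricted Boltzmann machine (RBM), which explains correlations among observable spins through a layer of hidden spins. Physicists have used it widely to learn lattice systems, above all the Ising model [5].

The length of the hidden layer must be fixed before training. A short layer cannot express the target, and a long one learns the accidents of the sample. Côté and Larochelle [2] therefore made the length a random variable, in a model later refined in [3]; an incremental alternative appears in [4]. Loukas [1] formulated this idea in the grand-canonical ensemble and removed the remaining hyperparameter by making the chemical potential a function of the weights and biases. On MNIST, and on Ising configurations pooled over many temperatures, the resulting machine was reported to find an optimal length and then behave much like a well-tuned RBM. The evidence in [1–3] for this kind of self-regularization is numerical.

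Rigorous results mostly concern the ordinary, or canonical, machine. A single Ising distribution has a small exact or limiting representation [6, 7], and training guarantees for certain Ising targets were recently obtained in [8]. Exponential lower bounds, under restrictions on the weights, are known for the inner product modulo two [9]. They have been extended to separate shallow machines of different interaction order [10]. As far as we know, none of these bounds separates the two ensembles or applies to the thermal ensembles on which physicists train their machines. In statistics, penalized likelihood is known to identify the order of several latent-variable models [11–13], but those results do not determine how much data an RBM needs.

In this paper, we establish three results.

1. **Self-regularization (Theorem 1).** An explicit chemical potential selects the minimal hidden layer, with finite-sample guarantees that hold at any cutoff and for unbounded weights. The potential of [1] has no such property: at a large cutoff, maximizing its likelihood memorizes the sample (Proposition 1).
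2. **An exponential advantage (Theorem 2).** On Ising data pooled over temperatures, as in [1], the grand-canonical machine is exponentially more economical than every canonical one. No search over fixed lengths closes this gap.
3. **Optimality (Theorem 3).** For polynomial sample sizes, no learning method improves the error in Theorem 1 by more than a constant factor.

The first result adapts classical tools, which we credit where they are used. The second and third contain the main new arguments.

### Overview of the paper

Section 2 is theoretical. It defines the machines, bounds the fluctuations of their likelihood and derives the selection rule. Section 3 applies the rule to two families of targets: the Ising model in Section 3.1, and in Section 3.2 a family built to be as hard to learn as possible. We report no simulations.

## 2 Selecting the number of hidden units

### 2.1 Hidden layers of varying length

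Let $\mathbf v\in\{\pm1\}^N$. After the hidden spins are summed out, a grand-canonical machine with $z$ units generates

$$
p(\mathbf v)\propto e^{\xi\cdot\mathbf v}\sum_{k=1}^{z}y_k\prod_{a=1}^{k}\cosh(\omega_a\cdot\mathbf v+\beta_a),\qquad y_k\ge0 . \tag{1}
$$

The model of [1] at cutoff $K$ has $z=K$ and $y_k=2^ke^{-\mu k}$. A canonical machine has only $y_z\neq0$. We write $\mathcal G_z$ and $\mathcal R_z$ for the closures of the grand-canonical and canonical families. Both increase with $z$, and $\mathcal R_z\subset\mathcal G_z$. The *total weight* of a machine is $W=\sum_{a,i}|\omega_{ai}|$.

As $\beta\to\infty$, we have $\cosh(\omega\cdot\mathbf v+\beta)/\cosh\beta\to e^{\omega\cdot\mathbf v}$. Hence $\mathcal G_z$ contains every mixture of $z$ product distributions. For the same reason, mixing a member of $\mathcal G_z$ with the uniform distribution gives a member of $\mathcal G_{z+2}$: a weightless first unit supplies the uniform layer, and a second unit supplies $e^{\xi\cdot\mathbf v}$.

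**Loss functions.** The data $V=(\mathbf v_1,\dots,\mathbf v_n)$ are independent samples from a target $q$, and $p(V)=\prod_sp(\mathbf v_s)$. We measure the generalization error by

$$
D(q\|p)=\sum_{\mathbf v}q\log\frac qp,\qquad H^2(q,p)=1-\sum_{\mathbf v}\sqrt{qp}\,.
$$

We avoid the reconstruction error used in [1]. The machine $\omega_{ai}=A\delta_{ai}$ reconstructs every input as $A\to\infty$, although it generates the uniform distribution.

**A potential built from the weights.** The ansatz applied to Ising data in [1] is

$$
\mu=\frac{\sum_{a=1}^K\mathcal E_a}{\sum_{a=1}^K\tanh\mathcal E_a},\qquad \mathcal E_a=\frac1N\sum_i|\omega_{ai}|+|\beta_a| . \tag{2}
$$

**Proposition 1.** *If $K\ge3z+1$, every member of $\mathcal G_z$ is a limit of machines with cutoff $K$ and $y_k=2^ke^{-\mu k}$, where $\mu$ obeys (2).*

*Proof.* It suffices to treat a machine (1) with all $y_k>0$. Put $y_0=1$ and take $\mu$ large. After the $k$-th unit, insert a weightless unit whose bias $B_k=2\mu+O(1)$ solves $4e^{-2\mu}\cosh B_k=y_k/y_{k-1}$. The layer of length $2k$ now equals the $k$-th term of (1), and the odd layers are $O(e^{-\mu})$.

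Give the remaining $K-2z$ units zero weights and a common bias $\theta\mu$, with $\theta>0$. As $\mu\to\infty$, the right side of (2) divided by $\mu$ tends to

$$
\frac{2z+(K-2z)\theta}{K-z+s},
$$

where $s\in[0,z)$ is the sum of $\tanh\mathcal E_a$ over the original units. This increasing function of $\theta$ equals one at $\theta_*=(K-3z+s)/(K-2z)\in(0,1)$. By the intermediate value theorem, (2) holds exactly for large $\mu$ at some $\theta\to\theta_*$. Each remaining unit multiplies the layer by $2e^{-\mu}\cosh\theta\mu\to0$, so layers longer than $2z$ drop out. ∎

The empirical distribution lies in $\mathcal G_n$. For $K\ge3n+1$, every sequence maximizing the likelihood under (2) therefore converges to it. If $q$ is uniform, the limit has $H^2\ge1-\sqrt{n2^{-N}}$. The regularization seen in [1] is thus not enforced by the training objective at large cutoff, and we need a different penalty.

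### 2.2 The likelihood revisited

We first bound how well a machine can fit a sample by chance. The argument combines the method of types [15] with the Hellinger affinity, as used in [14]. Set

$$
\mu=4(N+3)\log(2n+1). \tag{3}
$$

**Lemma 1.** *For every $q$ there is a random variable $S>0$ with $\mathbb ES\le1$ such that, for all $z$ and all $p\in\mathcal G_z$,*

$$
\log\frac{p(V)}{q(V)}\le2\log S+\frac\mu2(z+1)-2nH^2(q,p). \tag{4}
$$

*Proof.* Complete each sample by a length $k$ and hidden spins $h^a=\pm1$ for $a\le k$, with $h^a=0$ for $a>k$. The probability of the completed data depends only on the sums over samples of $v^i$, $h^av^i$ and $h^a$, and on how often each length occurs. These form a vector $\tau$ of $d_z=N+z(N+2)$ integers in $[-n,n]$. Hence

$$
p(V)=\sum_\tau c(V,\tau)\,m_p(\tau),
$$

where $m_p\geq0$ and the count $c\ge0$ does not depend on $p$.

Take a finite set of machines (1), and put $\rho_p=1-H^2(q,p)>0$. For each $\tau$, let $p_\tau$ maximize $\rho_p^{-2n}m_p(\tau)$ within this set. Every $p$ in the set then satisfies

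$$
\rho_p^{-2n}p(V)\le\sum_\tau\rho_{p_\tau}^{-2n}p_\tau(V).
$$

Divide by $q(V)$, take square roots and use their subadditivity. Since $\mathbb E\sqrt{p_\tau(V)/q(V)}=\rho_{p_\tau}^n$ and $\rho_p^{-n}\ge e^{nH^2(q,p)}$, monotone convergence along a countable dense set of machines gives

$$
\mathbb ES_z\le(2n+1)^{d_z},\qquad S_z:=\sup_{p\in\mathcal G_z}\sqrt{p(V)/q(V)}\;e^{nH^2(q,p)} .
$$

Set $S=\sum_{z\ge1}2^{-z}(2n+1)^{-d_z}S_z$. Then (4) follows from $2^z(2n+1)^{d_z}\le e^{\mu(z+1)/4}$. ∎

### 2.3 A chemical potential for the whole data set

We charge $\mu$ once per unit for the whole data set, and let training determine the $y_k$. Different configurations can therefore still use layers of different lengths. Define

$$
\mathcal L_z=\max_{p\in\mathcal G_z}\log p(V),\qquad \Omega=\max_{z\le K}(\mathcal L_z-\mu z),\qquad \hat z=\min\{z:\mathcal L_z\ge\Omega\}. \tag{5}
$$

The output $\hat p$ is a maximizer in $\mathcal G_{\hat z}$. Choosing the smallest model that passes a comparison with larger ones is in the spirit of Lepski [16].

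**Theorem 1.** *Let $K\le\infty$ be any cutoff and $z\le K$. For every target $q$ and every $p\in\mathcal G_z$,*

$$
\mathbb EH^2(q,\hat p)\le D(q\|p)+\frac{\mu(z+\frac12)}n. \tag{6}
$$

*If $q\in\mathcal G_z$, then*

$$
\Pr(\hat z>z)\le(2n+1)^{-(N+3)z}. \tag{7}
$$

*If, moreover, $z\geq 2$ is minimal and $\delta=\min_{p\in\mathcal G_{z-1}}H^2(q,p)>0$, then*

$$
\Pr(\hat z<z)\le\exp\left[-\tfrac12\left(n\delta-\mu(z+\tfrac12)\right)\right]. \tag{8}
$$

*All cutoffs $K\ge n$ give the same $\hat z$.*

*Proof.* We have $\mathcal L_z\le0$ and $\mathcal L_1\ge-nN\log2$. So the maximum defining $\Omega$ is attained at some $z^\circ$, and $\mu(z^\circ-1)\le nN\log2$ forces $z^\circ\le n$. Also $\hat z\le z^\circ$. This proves the last claim.

Put $\Gamma=\mu z-\log[p(V)/q(V)]$. The definition of $\Omega$ and (4) at $z^\circ$ give

$$
-\Gamma\le\Omega-\log q(V)\le2\log S-\frac\mu2(z^\circ-1). \tag{9}
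$$

Since $\log\hat p(V)\ge\Omega$, applying (4) to $\hat p$ gives

$$
2nH^2(q,\hat p)\le\Gamma+2\log S+\frac\mu2(z^\circ+1).
$$

Eliminating $z^\circ$ by (9), we obtain

$$
nH^2(q,\hat p)\le\Gamma+2\log S+\frac\mu2. \tag{10}
$$

Now $\mathbb E\Gamma=\mu z+nD(q\|p)$ and $\mathbb E\log S\le0$, which proves (6).

Suppose $q\in\mathcal G_z$ and $\hat z>z$. Then $\Omega>\mathcal L_z\ge\log q(V)$ and $z^\circ\ge z+1$, so (9) forces $S>e^{\mu z/4}$. Markov's inequality gives (7). Finally, $\hat z<z$ implies $H^2(q,\hat p)\ge\delta$. Inequality (10) with $p=q$ and Markov's inequality give (8). ∎

The bounds (7) and (8) are summable in $n$, so almost surely $\hat z$ eventually equals the minimal length. The same proof works with $\mathcal R_z$ in place of $\mathcal G_z$.

**The error in cross entropy.** Let $\tilde p=(1-\frac1n)\hat p+\frac1n2^{-N}$, which lies in $\mathcal G_{\hat z+2}$. If $q\le Bp$ pointwise, then $D(q\|p)\le(4+2\log B)H^2(q,p)$ [17, Lemma 5]. Take $B=n2^N$ and use convexity of $H^2$. For $q\in\mathcal G_z$ we obtain

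$$
\mathbb ED(q\|\tilde p)\le\left(4+2\log(n2^N)\right)\frac{\mu(z+\frac12)+1}{n}. \tag{11}
$$

## 3 Learning at finite chemical potential

### 3.1 The Ising model

Consider the periodic $L\times L$ square lattice with $L\ge3$. It has $N=L^2$ spins and $2N$ bonds. Put $U(\mathbf v)=\sum_{\langle ij\rangle}v^iv^j$. At coupling $J\ge0$, with $t=\tanh J$, the Gibbs distribution is

$$
P_t(\mathbf v)=\frac{2^{-N}}{Z(t)}\prod_{\langle ij\rangle}(1+t\,v^iv^j)\propto e^{JU(\mathbf v)} .
$$

As in [1], we pool configurations with equal frequencies from a grid of temperatures that spans both phases. We take the grid uniform in $t$:

$$
q_M=\frac1M\sum_{k=0}^{M-1}P_{t_k},\qquad t_k=\frac kM .
$$

We state the outcome before deriving it.

**Theorem 2.** *Let $M\ge1024$.*

*(a) The target $q_M$ is exactly a machine (1) with $2NM$ hidden units and $W\le5NM$.*

*(b) Let $p$ be a canonical machine with any number of hidden units and any biases. If $N+4W<7^{M/4096}$, then*

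$$
D(q_M\|p)\ge2^{-13}\left(\log\frac{\sqrt N}M-18\right). \tag{12}
$$

For $M=\lfloor e^{-19}\sqrt N\rfloor$, the grand-canonical machine uses $O(N^{3/2})$ units, whereas a canonical one needs $W\ge e^{c\sqrt N}$ to bring its error below a fixed constant. For $M=\lfloor\log^2N\rfloor$, the grand-canonical machine uses $O(N\log^2N)$ units, whereas the error of every canonical machine of polynomial total weight diverges with $N$.

Theorem 1 converts part (a) into a learning guarantee. Without being told $M$ or the lattice, rule (5) returns $\hat z\le2NM$ with overwhelming probability. By (11), its error is

$$
\mathbb ED(q_M\|\tilde p)=O\left(\frac{N^2M(N+\log n)\log n}{n}\right).
$$

The floor (12), in contrast, persists at every sample size.

**The grand-canonical representation.** We use the standard decoration of a bond by a hidden spin,

$$
\cosh\left(w(v^i+v^j)\right)\propto e^{\Delta v^iv^j},\qquad e^{2\Delta}=\cosh2w .
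$$

Set all biases to zero and start with a weightless unit, whose layer is $P_0$. For each $k=1,\dots,M-1$, append $2N$ bond units with $\Delta=\operatorname{artanh}t_k-\operatorname{artanh}t_{k-1}$. The layer ending with this block is proportional to $P_{t_k}$. Choose its coefficient to give it mass $1/M$, do the same for $P_0$, and set all other coefficients to zero. Since $e^{2\Delta}\le4$, we have $w<1.04$. This proves (a). By Proposition 1, the model of [1] also contains $q_M$ in its closure once $K>6NM$.

For (b), we study how well $p$ describes a single temperature, through

$$
\Psi(t)=D(P_t\|p).
$$

We will show that $\Psi$ is analytic with size controlled by $W$, and that a good fit to $q_M$ forces it to oscillate many times. This resembles the polynomial method for Boolean functions [20], with temperature as the variable.

**Complex temperatures.** Let $t_*=2^{-7}$. For complex $t$, write $\langle\cdot\rangle_t$ for the average against the formula for $P_t$.

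**Lemma 2.** *For $|t|\le t_*$, we have $Z(t)\ne0$ and $|\log Z(t)|\le N\log\frac43$. Moreover,*

$$
\left|\langle e^{\mathrm iw\cdot\mathbf v}\rangle_t\right|\le1\qquad\text{for all }w\in\mathbb R^N. \tag{13}
$$

*Proof.* The first part is the usual polymer induction (see [18]). A polymer $\gamma$ is a nonempty connected set of bonds. If it has $k$ bonds, it touches at most $k+1$ sites. At most $16^k$ such polymers touch a given site, because doubling the bonds yields a closed walk of length $2k$ from that site.

For a set $X$ of sites, let $Z_X=\sum_Ft^{|F|}$, summed over the sets $F$ of bonds inside $X$ in which every site has even degree. For the full lattice this is $Z(t)$. Separating the component at a site $j\in X$ gives

$$
Z_X=Z_{X\setminus j}+\sum_{\gamma\ni j}t^{|\gamma|}Z_{X\setminus\gamma}.
$$

Here the sum runs over even polymers inside $X$, and $X\setminus\gamma$ omits the sites of $\gamma$. By induction on $|X|$,

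$$
\left|\frac{Z_X}{Z_{X\setminus j}}-1\right|\le\sum_{k\ge1}\left(16\cdot\tfrac43\,t_*\right)^k=\frac15<\frac14 .
$$

Thus removing a site multiplies the modulus by at most $4/3$. Taking the product of these ratios proves the claims about $Z$.

For (13), expand $e^{\mathrm iw_jv^j}=\cos w_j+\mathrm iv^j\sin w_j$ and sum over the spins. A set of bonds contributes $\mathrm i\sin w_j$ at each site of odd degree and $\cos w_j$ at every other site. Call a polymer *open* if it has a site of odd degree. Fix the family $\mathcal F$ of open components and sum over the even ones. With $c_j=|\cos w_j|$ and $a(\gamma)=|t|^{|\gamma|}(4/3)^{|\gamma|+1}$, this gives

$$
\left|\langle e^{\mathrm iw\cdot\mathbf v}\rangle_t\right|\le\sum_{\mathcal F}\ \prod_{\gamma\in\mathcal F}\Big[a(\gamma)\prod_{j\text{ odd in }\gamma}|\sin w_j|\Big]\prod_{j\text{ outside }\mathcal F}c_j .
$$

An open polymer has at least two odd sites. Choose as its root $j(\gamma)$ an odd site with the largest $|\sin w_j|$. Its product of sines is then at most $\sin^2w_{j(\gamma)}\le2(1-c_{j(\gamma)})$.

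Now mark each site $j$ independently with probability $1-c_j$. The product

$$
\prod_{\gamma\in\mathcal F}(1-c_{j(\gamma)})\prod_{j\text{ outside }\mathcal F}c_j
$$

is the probability that all roots are marked and no site outside $\mathcal F$ is marked. Our bound is therefore at most the expectation of $Y(B)$ over the marked set $B$. Here $Y(B)$ is the sum of $\prod_\gamma2a(\gamma)$ over all families of site-disjoint polymers that cover $B$ and in which every polymer meets $B$.

Clearly $Y(\emptyset)=1$. For $j\in B$,

$$
Y(B)\le\sum_{\gamma\ni j}2a(\gamma)\,Y(B\setminus\gamma),\qquad\sum_{\gamma\ni j}2a(\gamma)\le\frac83\cdot\frac15<1 .
$$

Induction on $|B|$ gives $Y\le1$. ∎

Since $v^j=-\mathrm ie^{\mathrm i\pi v^j/2}$, the bound (13) also holds with any product of spins inserted in the average.

**Lemma 3.** *The function $\Psi$ extends analytically to $|t|\le t_*$, and any two of its values there differ by at most $N+4W$.*

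*Proof.* We bound each hidden unit through a Fourier representation, as in [19]. The identity

$$
\log\cosh x=\int_0^\infty\frac{1-\cos sx}{s\sinh(\pi s/2)}\,ds
$$

follows by integrating the Fourier representation of $\cosh^{-2}x$ twice. Let $\varphi(s)=\langle e^{\mathrm is\,\omega_a\cdot\mathbf v}\rangle_t$. It is even by spin-flip symmetry, and (13) gives $|\varphi|\le1$ and $|\varphi''|\le\|\omega_a\|_1^2$. Hence $|1-\varphi(s)|\le\min(2,s^2\|\omega_a\|_1^2/2)$. Using $\sinh x\ge x$,

$$
\left|\langle\log\cosh(\omega_a\cdot\mathbf v+\beta_a)\rangle_t-\log\cosh\beta_a\right|
=\left|\int_0^\infty\frac{\cos(s\beta_a)\,(1-\varphi(s))}{s\sinh(\pi s/2)}\,ds\right|\le\frac4\pi\|\omega_a\|_1 .
$$

Also $\langle\xi\cdot\mathbf v\rangle_t=0$. For a canonical machine, $\langle\log p\rangle_t$ therefore stays within $2W$ of a constant. Next,

$$
\langle\log P_t\rangle_t+N\log2=-\log Z(t)+N\log(1-t^2)+\langle U\rangle_t\operatorname{artanh}t .
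$$

The right side has modulus at most $N/2$, by Lemma 2 and $|\langle U\rangle_t|\le2N$. All terms are analytic, and $\Psi=\langle\log P_t\rangle_t-\langle\log p\rangle_t$. ∎

This is the step that distinguishes the ensembles. In a canonical machine $\log p$ is a sum over units, whereas in (1) it is not.

**Energy fluctuations.** Put $u(t)=\langle U\rangle_t$ and let $0\le t\le t_*/2$. Each bond expectation vanishes at $t=0$ and is bounded by one on the disc. By the Schwarz lemma and Cauchy's estimate, it is at most $1/2$ and its derivative is at most $256$. Griffiths' second inequality [18] states that products of spins have nonnegative covariances when $J\ge0$. Since $u'=\operatorname{Var}_tU/(1-t^2)$, we conclude that

$$
\tfrac32N\le\operatorname{Var}_tU\le u'(t)\le512N. \tag{14}
$$

**The canonical lower bound.** We now prove (b). Write $\varepsilon=D(q_M\|p)$ and suppose that (12) fails, so that its right side is positive. Set

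$$
m=\left\lfloor\frac M{1024}\right\rfloor\ge\frac M{2048},\qquad R=\left\lfloor\frac{\sqrt N}{23M}\right\rfloor\ge\frac{\sqrt N}{46M}.
$$

The intervals $I_k=[t_k,t_{k+1})$ with $0\le k<m$ lie in $[0,t_*/8]$.

First, $\Psi$ is small at most grid points. The numbers

$$
e_k=\left\langle\log\frac{q_M}p-1+\frac p{q_M}\right\rangle_{t_k}
$$

are nonnegative, and their sum over all $M$ temperatures is $M\varepsilon$. Since $P_{t_k}\le Mq_M$, we have $\Psi(t_k)\le\log M+1+e_k$. Hence, for at least $3m/4$ of the indices $k<m$,

$$
\Psi(t_k)\le\log M+1+\frac{4M\varepsilon}m. \tag{15}
$$

Second, $\Psi$ is large somewhere in most intervals. Consider the $mR$ test points $s=j/(MR)$ with $0\le j<mR$, of which $R$ lie in each $I_k$. By (14), their mean energies $u(s)$ are at least $b=\sqrt{512N}$ apart. Define

$$
A(s)=\sum_{\mathbf v}p(\mathbf v)\,e^{-(U(\mathbf v)-u(s))^2/b^2}.
$$

The separation gives $\sum_sA(s)\le2\sum_{j\ge0}e^{-j^2}<3$. So at least $3m/4$ of the intervals contain a test point with $A(s)\le12/(mR)$.

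Apply the Gibbs variational inequality $D(P\|p)\ge\mathbb E_Pg-\log\mathbb E_pe^g$ with $g=-(U-u(s))^2/b^2$. At such a test point, (14) yields

$$
\Psi(s)\ge\log\frac{mR}{12}-1. \tag{16}
$$

The failure of (12) implies

$$
\frac{4M\varepsilon}m\le\log\frac{\sqrt N}M-18\le\log\frac{mR}{12M}-4 .
$$

Put $f=\Psi-\log M-2-4M\varepsilon/m$. Then (15) gives $f(t_k)\le-1$, and (16) gives $f(s)\ge1$. At least $m/2$ intervals satisfy both. Thus $f$ has distinct zeros $x_1,\dots,x_r\in[0,t_*/8]$ with $r\ge m/2$, and $|f(x)|\ge1$ at some $x$ in the same range.

Because $f$ vanishes somewhere, Lemma 3 gives $|f|\le N+4W$ on the disc. The maximum principle for $f(t)/\prod_i(t-x_i)$ now gives

$$
1\le|f(x)|\le(N+4W)\left(\frac{t_*/8}{7t_*/8}\right)^r .
$$

Hence $N+4W\ge7^{m/2}\ge7^{M/4096}$, contrary to the hypothesis. This completes the proof of Theorem 2. ∎

### 3.2 The dataset of permuted codewords

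A machine with $z$ units has about $zN$ parameters, so one might expect the logarithm in (6) to be removable. It is not, even for canonical targets.

**Theorem 3.** *Suppose $\max(2^{13},8\log_2N)\le z\le e^{N/128}$. For every $n\geq1$ and every estimator $\hat q$, whether or not it is a Boltzmann machine,*

$$
\sup_{q\in\mathcal R_z}\mathbb EH^2(q,\hat q)\ge2^{-18}\min\left(1,\frac{zN\log z}n\right). \tag{17}
$$

Fix any constant $C$. For $z$ in this range and $n\le z^C$, Theorems 1 and 3 show that the minimax error over either $\mathcal R_z$ or $\mathcal G_z$ is $\Theta(\min(1,zN\log z/n))$. Rule (5) attains it without knowing $z$.

The extra logarithm comes from storing a permutation in the weights of each of about $N$ observable units. An analogous excess over the parameter count is known for the VC dimension of deeper threshold networks [21].

**The targets.** Choose powers of two $r\in(N/8,N/4]$ and $Q=2^\ell\in(z/8,z/4]$. View the observable units as bits. They contain two blocks $x,x'\in\{0,1\}^r$ and $\ell$ further bits $j_0,\dots,j_{\ell-1}$, which encode $j\in\{0,\dots,Q-1\}$. Any remaining bits are uniform and independent. Our targets have exactly one nonzero bit in $x$, at position $i$, and exactly one in $x'$, at position $l$.

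Take codewords $\delta_0,\dots,\delta_{Q-1}\in\{\pm1\}^r$, each summing to zero, at pairwise Hamming distance at least $r/4$. To construct them, greedily select words of length $r/2$ at distance at least $r/8$. By Hoeffding's inequality this produces at least $e^{r/16}\ge Q$ words. Then append to each word its negative.

For permutations $\pi=(\pi_1,\dots,\pi_r)$ of $\{0,\dots,Q-1\}$ and $0<\eta\le\frac12$, define

$$
q_\pi(i,j,l)=\frac{1+\eta\,\delta_{\pi_i(j)}(l)}{r^2Q}. \tag{18}
$$

**Representation by a canonical machine.** Let $\sigma(x)=\log(1+e^x)$. Since $\log2\cosh x=\sigma(2x)-x$, each hidden unit adds one term $\sigma(\text{affine})$ to $\log p$, and affine terms are free. We use large weights as gates, as in [6, 7].

To enforce the support, list the vectors of $\{\pm1\}^{\log_2r}$ as $c_1,\dots,c_r$ and set

$$
g(x)=\sum_{b=1}^{\log_2r}\Big|\sum_ic_{ib}x_i\Big|-(\log_2r-1)\sum_ix_i .
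$$

Suppose $x$ has $k\ge1$ ones. At most one of the corresponding vectors equals their coordinatewise majority, so $g(x)\le2-k$, with equality for $k=1$. Also $g(0)=0$. Thus $g$ is maximal exactly when $x$ has a single one. Since $\log2\cosh(By)=B|y|+O(1)$, we can add $B(g(x)+g(x'))$ to $\log p$, up to a bounded term that is constant on the desired support, with $2\log_2r$ units. Sending $B\to\infty$ restricts the machine to that support.

On the support, $\tau_a=j-\pi_i^{-1}(a)$ is an integer-valued affine function of the bits. Any function $\lambda_a(l)$ is affine as well. Choose $\lambda_a$ so that $2+2\cosh\lambda_a(l)=8(1+\eta\delta_a(l))$. As $A\to\infty$, two units contribute

$$
\sigma(A\tau_a+\lambda_a)+\sigma(A\tau_a-\lambda_a)=2A\max(\tau_a,0)+\mathbf 1[\tau_a=0]\log(2+2\cosh\lambda_a)+o(1).
$$

Now sum over $a$. Because $\pi_i$ is a permutation, the divergent terms add up to $Aj(j+1)$, independently of $i$ and $\pi$. The finite terms give $\log q_\pi$ plus a constant.

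It remains to cancel $Aj(j+1)$. Up to an affine function, it is a sum of terms $A'j_sj_{s'}$ with $s<s'$ and $A'=2^{s+s'+1}A$. One unit cancels each of them, because

$$
\sigma\left(A'(2j_s-2j_{s'}-1)\right)=A'j_s-A'j_sj_{s'}+o(1).
$$

In total we have used $2\log_2r+2Q+\binom\ell2\le z/4+z/2+z/4$ units. Taking $B\to\infty$ and then $A\to\infty$ shows that $q_\pi\in\mathcal R_z$.

**The information in the sample.** There are $(Q!)^r\ge(Q/e)^{rQ}$ choices of $\pi$. At most $2^{rQ}Q^{rQ/2}$ of them differ from a given one in fewer than half of the $rQ$ entries. Greedy selection therefore yields a family in which any two members differ in at least half of the entries. Since $Q\ge(2e)^4$, the logarithm of its size is at least

$$
\Lambda:=\tfrac14rQ\log Q\ge2^{-9}zN\log z .
$$

Two targets from this family differ on at least one eighth of the triples $(i,j,l)$. Hence

$$
H^2(q_\pi,q_{\pi'})\ge\tfrac1{16}\left(\sqrt{1+\eta}-\sqrt{1-\eta}\right)^2\ge\frac{\eta^2}{16}.
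$$

Each target has $\chi^2$-divergence $\eta^2$ from the uniform distribution on the common support. For a uniformly chosen member of the family, the mutual information between $\pi$ and $V$ is thus at most $n\eta^2$.

Choose $\eta^2=\frac14\min(1,\Lambda/n)$. By Fano's inequality [22], any rule for identifying $\pi$ fails with probability at least $1-(n\eta^2+\log2)/\Lambda\ge\frac12$. Apply this to the rule that picks the target nearest to $\hat q$ in the metric $H$. Whenever it fails, the triangle inequality gives $H^2(q_\pi,\hat q)\ge\eta^2/64$. The risk is therefore at least $\eta^2/128$, which proves (17). ∎

## 4 Conclusions and outlook

We have shown that a grand-canonical Boltzmann machine can select its own size with provable guarantees. The chemical potential (3) contains no adjustable quantity, and the guarantees do not depend on the cutoff. For polynomial sample sizes and the range of $z$ in Theorem 3, the resulting Hellinger error is the best possible up to a constant.

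A fluctuating hidden layer also does more than replace a search over fixed lengths. On pooled Ising data it can encode the temperature in the length of the layer. A canonical machine needs exponentially large total weight to reproduce the same data.

**Future directions.** These results have four limitations.

- Theorem 1 assumes that the likelihood is maximized. We give no efficient algorithm for this and prove nothing about contrastive divergence.
- Theorem 2 bounds the total weight. Like the bound of [9], it does not exclude a few units with exponentially large weights.
- The constants are far from optimal, so Theorem 2 says nothing about the $8\times8$ lattice studied in [1]. Extending (13) to a larger range of temperatures would be a first step towards smaller systems.
- For $n$ superpolynomial in $z$, a factor $\log n/\log z$ remains between our upper and lower bounds.
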